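\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand\GD{G^{\mathrm D}}
\newcommand\eps{\varepsilon}

\title{The Number of Intersections of Two Polygons\\ with a Given Number of Self-Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How often can an $m$-gon and an $n$-gon intersect if $m$ and $n$ are odd and the two polygons have $x$ self-crossings in total? For simple polygons, Ackerman, Keszegh, and Rote gave the bound $mn-(m+n)+C$, and the optimal value $C=3$ was recently established by Seo and by Ackerman. We remove the assumption of simplicity and prove the upper bound
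\[
mn-(m+n)+\tfrac12\bigl(5+\sqrt{8x+1}\,\bigr).
\]
Together with a construction, this determines the maximum up to an additive error of $2$ for all odd $m,n$ and all $x$, and exactly for about a quarter of the values of $x$. We also show that the bound $mn-(m+n)+3$ remains valid with up to three self-crossings and fails with four.
\end{abstract}

\section{Introduction}

Counting the intersections of two polygons is an elementary extremal problem, which arises when one estimates the complexity of their union or overlay. We study how the answer depends on the number of times that the polygons cross themselves.

Let $P$ and $Q$ be polygons with $m\ge3$ and $n\ge3$ sides. Here a polygon is a closed polygonal curve, which need not be simple. We assume general position: among the $m+n$ vertices no three are collinear, and among the $m+n$ sides no two are parallel. An \emph{intersection} is a pair of crossing sides, one from each polygon. A \emph{self-crossing} is a pair of crossing, non-consecutive sides of the same polygon.

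Dillencourt, Mount, and Saalfeld~\cite{DMS93} determined the maximum number of intersections of simple polygons when $m$ or $n$ is even. In these cases simple polygons already attain the trivial upper bounds, so self-crossings do not help. From now on, $m$ and $n$ are odd and $m\ge n$. Since no segment crosses all sides of an odd polygon, the trivial bound is $mn-m$. It is attained if there is no restriction on self-crossings; see~\cite{G12} for this easy case.

For simple polygons, a construction in~\cite{DMS93} has
\[
mn-(m+n)+3=(m-1)(n-1)+2
\]
intersections. \v{C}ern\'y, K\'ara, Kr\'al', Podbrdsk\'y, Sot\'akov\'a, and \v{S}\'amal~\cite{czechs} proved the upper bound $mn-m-\lceil n/6\rceil$. Ackerman, Keszegh, and Rote~\cite{AKR} obtained $mn-(m+n)+C$ with a very large constant $C$. In 2026, Seo~\cite{Seo} and Ackerman~\cite{A26} showed that one can take $C=3$, the former with the help of a SAT solver. Bakaev~\cite{B26} extended this to simple pseudolinear polygons. All these bounds assume that both polygons are simple.

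We prove a bound for arbitrary polygons. Its case $x=0$ is the bound of Seo and Ackerman.

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be polygons with odd numbers $m$ and $n$ of sides and with $x$ self-crossings in total. Then the number of intersections is at most
\[
mn-(m+n)+\frac{5+\sqrt{8x+1}}2\ \le\ mn-(m+n)+3+\sqrt{2x}.
\]
If $x\le3$, it is at most $mn-(m+n)+3$.
\end{theorem}

Neither the term $\sqrt{2x}$ nor the condition $x\le3$ can be improved, however large the polygons are:

\begin{theorem}\label{thm:lower}
For every $r\ge1$ and all odd $m,n\ge2r+1$, there are an $m$-gon and an $n$-gon with $(m-1)(n-1)+2r$ intersections and $2r^2-2$ self-crossings in total. For $r=2$, four self-crossings suffice.
\end{theorem}

Let $f(m,n,x)$ be the maximum number of intersections when at most $x$ self-crossings are allowed. The two theorems cover the whole range from simple to unrestricted polygons.

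\begin{corollary}\label{cor:f}
Let $m\ge n\ge3$ be odd and let $r=\lfloor\sqrt{x/2+1}\rfloor$. If $n\le2r+1$, then $f(m,n,x)=mn-m$. Otherwise,
\[
f(m,n,x)-(m-1)(n-1)\in\{2r,\,2r+2\}.
\]
In this case the difference is $2r$ whenever $x<2r^2+r$. Moreover, it is $2$ for $x\le3$ and $4$ for $4\le x\le9$.
\end{corollary}

For the remaining values of $x$ we do not know which of the two candidates is correct. We treat only straight sides.

\section{Overview of the Proof}

Suppose that there are $mn-(m+n)+k$ intersections. The number of intersections of two closed polygons in general position is even, so $k$ is odd. For the main bound we have to show that $k\ge5$ implies $x\ge\binom{k-2}2$.

We record the intersections in a matrix, together with an integer \emph{level} that compares the directions of the two sides (Section~\ref{sec:notation}). Where the level changes between two diagonally adjacent entries, four sides form a \emph{hook}. A counting argument yields a cyclic sequence of $k$ hooks whose sides cross each other in a regular pattern (Section~\ref{sec:cycle}).

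We then regard these hooks as the corners of a convex $k$-gon. To each of its $k(k-3)/2$ diagonals we assign one pair of sides of $P$ and one pair of sides of $Q$. The geometric core of the proof is that the diagonals for which neither pair crosses do not cross each other (Section~\ref{sec:structure}). So there are at most $k-3$ of them, and the other diagonals give $\binom{k-2}2$ self-crossings (Section~\ref{sec:proof}). The constructions are in Section~\ref{sec:lower}.

Several notions come from earlier work. The disjointness graph was introduced in~\cite{czechs}. Hooks are an oriented version of the associated pairs of~\cite{AKR}, where their axis also appears. Exploiting the cycles of the disjointness graph and the parity of $k$ follows~\cite{A26}. The proofs in~\cite{A26,AKR,B26} rest on a lemma about two associated pairs of simple polygons. We do not use that lemma, and our proof is self-contained.

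\section{General Assumptions and Notations}\label{sec:notation}

The line through a side $s$ is denoted by $\ell(s)$. A directed side has a \emph{tail} and a \emph{head}. \emph{Left of $s$} and \emph{right of $s$} refer to the open half-planes of the directed line $\ell(s)$.

\paragraph{The Disjointness Graph.}
The nodes of the bipartite graph $\GD$ are the $m+n$ sides. A side of $P$ and a side of $Q$ are adjacent if they are disjoint, and we then say that they \emph{miss} each other. Thus $\GD$ has $m+n-k$ edges, and at least $k$ of its components are trees.

\paragraph{Angles.}
Number the sides of $P$ periodically as $p_i$, $i\in\mathbb Z$, and direct them alternately along and against the polygon. The common vertex of $p_i$ and $p_{i+1}$ is then the head of both or the tail of both. Since $m$ is odd, $p_{i+m}$ is the reverse of $p_i$.

Choose real numbers $\alpha_i=\alpha(p_i)$ that represent the directions of the sides modulo $2\pi$ and satisfy $|\alpha_{i+1}-\alpha_i|<\pi$. Then $\alpha_{i+m}=\alpha_i+d_P\pi$ for an odd integer $d_P$. By reversing the numbering if necessary, we assume $d_P>0$. Define $q_j$, $\beta_j=\beta(q_j)$, and $d_Q>0$ in the same way for $Q$. We remain free to shift the indices and to add a multiple of $\pi$ to all $\beta_j$, reversing the sides of $Q$ if the multiple is odd.

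\paragraph{Levels.}
Consider the infinite matrix with rows $p_i$ and columns $q_j$. The cell $(i,j)$, also written $(p_i,q_j)$, is \emph{empty} if $p_i$ misses $q_j$, and \emph{full} otherwise. The \emph{level} of a full cell is
\[
\lambda(i,j)=\lfloor(\beta_j-\alpha_i)/\pi\rfloor .
\]
A full cell is \emph{positive} if $\beta_j>\alpha_i$, that is, if its level is at least $0$. Otherwise it is \emph{negative}. We have $\lambda(i+m,j)=\lambda(i,j)-d_P$ and $\lambda(i,j+n)=\lambda(i,j)+d_Q$. Exchanging $P$ and $Q$ replaces $\lambda$ by $-1-\lambda$.

We will constantly use the following rule. If the level is even, then $q_j$ crosses $p_i$ from right to left, and $p_i$ crosses $q_j$ from left to right. If it is odd, both directions are opposite.

\begin{observation}\label{obs:level}
If a side crosses both $p_i$ and $p_{i+1}$, then its direction does not lie between $\alpha_i$ and $\alpha_{i+1}$ modulo $\pi$. The same holds for $q_j$ and $q_{j+1}$. Hence two full cells that are adjacent in a row or column have the same level.
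\end{observation}

Indeed, a segment that joins the two boundary rays of a convex cone is not parallel to any ray of the cone. As $d_P,d_Q\ne0$, it follows that every row and every column has an empty cell. In particular, every component of $\GD$ contains sides of both polygons.

\subsection{Hooks}

A position $(i,j)$ is a \emph{hook} if $(i-1,j)$ is positive and $(i,j-1)$ is negative. Its \emph{legs} are
\[
a=p_{i-1},\qquad b=p_i,\qquad A=q_{j-1},\qquad B=q_j,
\]
and its \emph{vertices} are $u=a\cap b$ and $w=A\cap B$. So $a$ crosses $B$ and $b$ crosses $A$. By Observation~\ref{obs:level}, $a$ misses $A$ and $b$ misses $B$.

\begin{lemma}\label{lem:axis}
In a hook, $\lambda(a,B)=0$ and $\lambda(b,A)=-1$. The line $uw$ separates $a$ and $B$ from $b$ and $A$. It has a direction $\varphi$ that lies between $\alpha(a)$ and $\alpha(b)$ and also between $\beta(A)$ and $\beta(B)$.
\end{lemma}

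\begin{proof}
Move a point $z$ along the segment from $a\cap B$ to $b\cap A$. The angle of the line $uz$ moves monotonically from $\alpha(a)$ to $\alpha(b)$, and that of $wz$ from $\beta(B)$ to $\beta(A)$. The second angle minus the first changes from positive to negative. It is a multiple of $\pi$ only when $z$ is on the line $uw$, which happens at most once. So this happens exactly once, and at that moment the two angles have a common value $\varphi$. All claims follow.
\end{proof}

The line $uw$, directed by $\varphi$, is the \emph{axis} of the hook. The \emph{sign} $\eps$ of the hook is $+$ if $a$ and $B$ are on the left of the axis, and $-$ otherwise. To \emph{reverse} a hook means to reverse its legs and add $\pi$ to all its angles. This changes the sign. Exchanging $P$ and $Q$ exchanges $a$ with $A$ and $b$ with $B$, and it also changes the sign.

\begin{observation}\label{obs:ends}
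In a hook of sign $+$, the following holds.
\begin{enumerate}[(i)]
\item If $w$ is the head of $B$, then the tail of $B$ is left of $b$, and $\beta(B)<\alpha(b)$.
\item If $u$ is the tail of $a$, then the head of $a$ is left of $A$.
\item If $w$ is the head of $A$, then the tail of $A$ is right of $a$.
\end{enumerate}
\end{observation}

\begin{proof}
In (i), $B$ arrives at the axis from the left, so $\alpha(a)<\beta(B)<\varphi<\alpha(b)<\alpha(a)+\pi$. Hence $u$ is the head of $a$. If we walk from $u$ backwards along $a$ to $a\cap B$ and then backwards along $B$, we move to the left of $b$ all the time.

In (ii), we get $\beta(A)<\varphi<\alpha(a)<\beta(B)<\beta(A)+\pi$, and we walk from $w$ forwards along $B$ and then along $a$. Statement (iii) is (ii) after exchanging $P$ and $Q$ and reversing the hook.
\end{proof}

\section{A Cyclic Sequence of Hooks}\label{sec:cycle}

The legs, vertices, axis direction, and sign of a hook $h_t$ carry the index $t$.

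\begin{proposition}\label{prop:cycle}
If $k\ge5$, there is a sequence of hooks $h_t$, $t\in\mathbb Z$, in which $h_{t+k}$ is the reverse of $h_t$, with the following properties.
\begin{enumerate}
\item[\textup{(H1)}] The vertices $u_0,\dots,u_{k-1}$ are distinct and occur in this order along $P$. The same holds for $w_0,\dots,w_{k-1}$ along $Q$.
\item[\textup{(H2)}] Let $t<s<t+k$. Each of $a_t,b_t$ crosses each of $A_s,B_s$ with level $0$, and each of $a_s,b_s$ crosses each of $A_t,B_t$ with level $-1$. The only exception is that pairs of the form $(b_i,A_{i+1})$ or $(a_{i+1},B_i)$, with indices modulo $k$, may be disjoint.
\item[\textup{(H3)}] If $\eps_t=+$, then the tail of $B_t$ is left of $a_{t+1}$, and the head of $a_t$ is left of $B_{t-1}$.
\end{enumerate}
The same sequence has these properties when $P$ and $Q$ are exchanged.
\end{proposition}

The proof occupies this section. All conditions that we impose on the hooks are symmetric in $P$ and $Q$, which gives the last statement.

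\subsection{Choosing the First Hook}

\begin{lemma}\label{lem:base}
We may assume that $(1,1)$ is a hook, that no cell $(1,j)$ with $j\ge1$ is negative, and that no cell $(i,1)$ with $i\ge1$ is positive.
\end{lemma}

\begin{proof}
Call an empty cell $(i,j)$ \emph{row-final} if $(i,j-1)$ is full and all full cells $(i,j')$ with $j'>j$ have a higher level. Call it \emph{column-final} if $(i-1,j)$ is full and all full cells $(i',j)$ with $i'>i$ have a lower level. These properties depend only on the corresponding edge of $\GD$.

Since $\GD$ is disconnected and has no isolated nodes, every row has full cells. The cell after its last negative cell is row-final. Likewise, every column has a column-final cell. A tree has more nodes than edges, so each tree component has an edge that is both row-final and column-final. Choose one such edge in each tree component. If one of them satisfies $\lambda(i-1,j)>\lambda(i,j-1)$, we are done after shifting the indices and the angles.

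Suppose that none does. Consider a chosen edge $(i,j)$, and shift the angles so that $\lambda(i,j-1)=-1$. Let $(i,j')$ and $(i',j)$ be the next full cells in its row and column. Their levels are at least $0$ and at most $-2$, respectively, so $\beta_{j'}>\alpha_i$ and $\alpha_{i'}>\beta_j+\pi$.

A side of $P$ outside the components of $p_i$ and $q_{j'}$ crosses all of $q_j,\dots,q_{j'}$. By Observation~\ref{obs:level}, its direction avoids $[\beta_j,\alpha_i]$ modulo $\pi$. Similarly, the direction of a side of $Q$ outside the components of $p_i$ and $p_{i'}$ avoids $[\alpha_i,\beta_j+\pi]$. Such sides exist, so both intervals are shorter than $\pi$, which means $0<\alpha_i-\beta_j<\pi$.

Thus each chosen edge defines an arc of the circle $\mathbb R/\pi\mathbb Z$, which starts at the direction of $q_j$ and ends at the direction of $p_i$. Give an arc one point for every other arc whose end it contains, and one point for every other arc whose start it does not contain. We have just seen that every arc gets at most two points.

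On the other hand, every pair of arcs produces at least two points. Indeed, if the first arc gets none, it contains the start but not the end of the second, and then the second gets two. Four arcs would therefore produce at least $12$ points and get at most $8$, a contradiction.
\end{proof}

\subsection{Cutting the Polygons into Blocks}

We identify the edges of $\GD$ with the empty cells of the window $1\le i\le m$, $1\le j\le n$. Let $h_0=(1,1),h_1,\dots,h_{N-1}$ be hooks in this window that increase strictly in both coordinates. We also write $h_N$ for $h_0$, with the legs $a_N=p_m$, $b_N=p_{m+1}$, $A_N=q_n$, $B_N=q_{n+1}$. These hooks partition the sides into $N$ \emph{blocks}: block $t$ consists of $b_t,\dots,a_{t+1}$ and $B_t,\dots,A_{t+1}$.

We will process the sides in some order. An empty cell is \emph{owned} by the later of its two sides, and by the block of this side.

\begin{lemma}\label{lem:blocks}
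The hooks and the order can be chosen with the following properties.
\begin{enumerate}[(a)]
\item The sides of each polygon are processed by increasing index. The blocks are processed one after another, and block $t$ starts with $b_t$ and $B_t$.
\item For $1\le t\le N-1$, the side $b_t$ crosses all sides of $Q$ in block $t-1$ with level $-1$, and $B_t$ crosses all sides of $P$ in block $t-1$ with level $0$.
\item One can mark $m+n-N$ empty cells, namely $(b_t,B_t)$ for each $t$ and one owned cell for each of the other sides. If the owner of a marked cell is a leg, both sides of the cell are in the same block.
\end{enumerate}
\end{lemma}

\begin{proof}
Start block $0$ with $p_1,q_1$ and mark $(1,1)$. Suppose that $p_1,\dots,p_i$ and $q_1,\dots,q_j$ have been processed, where $i<m$ and $j<n$. Apply the first possible rule.
\begin{enumerate}
\item If $p_{i+1}$ or $q_{j+1}$ misses a side of the other polygon in the current block, add it to the block and mark that cell.
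\item If $(i+1,j)$ is positive, then row $i+1$ has an empty cell in a processed column, by Lemma~\ref{lem:base}. Add $p_{i+1}$ to the block and mark the last such cell. If $(i,j+1)$ is negative, we may instead add $q_{j+1}$ in the symmetric way.
\item Otherwise $(i+1,j+1)$ is a hook. Mark this cell and start a new block with its two sides.
\end{enumerate}
Once a polygon is exhausted, add the remaining sides of the other one to the current block. Mark an empty cell for each of them, taking $(m,n)$ for the last.

Properties (a) and (b) follow from the rules and Observation~\ref{obs:level}. By (b) and the same observation, a side added by Rule~2 is not a leg of $h_1,\dots,h_{N-1}$. So (c) can fail only if Rule~2 adds $p_m$ or $q_n$.

Suppose that it adds $p_m$ and marks $(m,j_0)$; the other case is symmetric. We then cancel all hooks whose leg $B$ comes after $q_{j_0}$, so that $q_{j_0}$ belongs to the last block. For a cancelled hook, $(p_m,B)$ is positive, and hence $\lambda(p_0,B)\ge1$. Since $\lambda(a,B)=0$, the side $B$ misses one of $p_1,\dots,a$. We process $B$ before $b$, and we mark this cell for $B$ and the cell $(b,B)$ for $b$. Now (c) holds as well.
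\end{proof}

The unmarked empty cells are called \emph{spare}. There are $N-k$ of them. In particular, $N\ge5$.

\subsection{Removing Conflicts}

A \emph{conflict} of a set $H$ of our hooks is an empty cell whose two sides are legs of hooks of $H$ and lie in different blocks. By (c), every conflict is spare.

We first discard some hooks by looking at each block $t$. If it owns at least two spare cells, we discard $h_t$ and $h_{t+1}$. If it owns exactly one, and the owner is not a leg of both $h_t$ and $h_{t+1}$, we discard one of these two hooks, choosing the one that has the owner as a leg if there is one. The set $H_1$ of remaining hooks has the following property.
\begin{itemize}
\item[$(*)$] If $h_t\in H_1$, then block $t$ owns at most one spare cell. If also $h_{t+1}\in H_1$, then the owner of such a cell is a leg of both $h_t$ and $h_{t+1}$.
\end{itemize}
For each block, the number of hooks discarded because of it plus the number of conflicts of $H_1$ that it owns is at most its number of spare cells. Therefore $H=H_1$ satisfies
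\begin{equation}\label{eq:potential}
|H|-(\text{number of conflicts of }H)\ \ge\ k.
\end{equation}
From now on, let $H$ be an inclusion-minimal subset of $H_1$ that satisfies~\eqref{eq:potential}.

\begin{lemma}\label{lem:conflict}
$H$ has no conflicts.
\end{lemma}

\begin{proof}
A side is a leg of at most two hooks. By minimality, each side of a conflict is a leg of two hooks of $H$, since otherwise we could remove its only hook. Also, no two conflicts share a side, since otherwise we could remove both hooks of that side.

Suppose that there is a conflict, and choose one whose owner is in a block with the largest possible index $s$. By symmetry, let it be $(i,j)$ with
\[
p_i=b_s=a_{s+1},\qquad q_j=B_t=A_{t+1},\qquad t<s.
\]
Since $b_s$ crosses $A_s$ and $a_N$ crosses $B_0$, we have $t\le s-2$ and $(t,s)\ne(0,N-1)$. Thus each of the four cells $(i\pm1,j)$, $(i,j\pm1)$ consists of legs from different blocks. These cells are not conflicts, so they are full. We will show that all four have odd level. Then $\ell(q_j)$ separates the endpoints of $p_i$ and $\ell(p_i)$ separates the endpoints of $q_j$, contradicting that $(i,j)$ is empty.

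\emph{The cell $(i,j+1)$.} By $(*)$, row $i$ has no other empty cell in the columns $q_1,\dots,A_s$. Hence $\lambda(i,j+1)=\lambda(b_s,A_s)=-1$.

\emph{The cell $(i,j-1)$.} If $s=N-1$, then $i=m$ and $j\ge2$, and for the same reason $\lambda(i,j-1)=\lambda(m,1)=-d_P$.

Let $s\le N-2$. By the choice of $s$, the cell $(i+1,j+1)$ is full, so $\lambda(i+1,j)=-1$. If $(i+1,j-1)=(b_{s+1},A_t)$ is also full, we get $\lambda(i,j-1)=-1$. Otherwise, again by the choice of $s$, its two sides are in the same block. This means $s=N-2$, $t=0$, and $j=1$. If $q_n=B_{N-1}$, then $\lambda(i,0)=\lambda(a_{N-1},B_{N-1})-d_Q=-d_Q$. If not, $q_n$ owns no spare cell by $(*)$, so it crosses $p_1,\dots,p_i$, and $\lambda(i,0)=\lambda(1,0)=-1$.

\emph{The cell $(i-1,j)$.} If its level were even, both cells $(i-1,j\pm1)$ would be empty by Observation~\ref{obs:level}. The cell $(i-1,j-1)=(a_s,A_t)$ would be a conflict, so $a_s=b_{s-1}$. The cell $(a_s,B_{t+1})$ could not be another conflict, so $t+1=s-1$. But then $(i-1,j)=(b_{s-1},A_{s-1})$ has level $-1$.

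\emph{The cell $(i+1,j)$.} Only the case $s=N-1$ is left. If the level were even, the same argument would give $b_0=a_1$ and $t=1$. But then $\lambda(i+1,j)=\lambda(a_1,B_1)-d_P=-d_P$.
\end{proof}

\subsection{Verifying the Three Properties}

Select any $k$ hooks of $H$, number them in their order, and extend the sequence in both directions by reversal. Property (H1) is clear. To verify (H2) and (H3), we keep the original indices $0,\dots,N$.

\paragraph{Property (H2).}
It suffices to consider selected hooks $h_t,h_s$ with $0\le t<s\le N-1$. By Lemma~\ref{lem:conflict}, all required crossings are present. In particular, at least three cells of $\{a_t,b_t\}\times\{A_s,B_s\}$ are full, and so its full cells have a common level $\lambda_1$. Likewise, the full cells of $\{a_s,b_s\}\times\{A_t,B_t\}$ have a common level $\lambda_2$. We need $\lambda_1=0$ and $\lambda_2=-1$.

If $s=t+1$, this follows from Lemma~\ref{lem:blocks}(b).

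If $(t,s)=(0,N-1)$, then by $(*)$ and symmetry we may assume that no side of $P$ in the last block owns a spare cell. So $b_s$ and $p_m$ cross all of $q_1,\dots,A_s$. This gives $\lambda_2=\lambda(b_s,B_0)=\lambda(b_s,A_s)=-1$ and $\lambda_1=\lambda(a_0,A_s)=\lambda(a_0,B_0)=0$.

In the remaining case all eight cells are full. By Lemma~\ref{lem:axis}, $\lambda_1=\lfloor(\varphi_s-\varphi_t)/\pi\rfloor$ and $\lambda_2=\lfloor(\varphi_t-\varphi_s)/\pi\rfloor$, where the quotients are not integers. Hence $\lambda_1+\lambda_2=-1$. By $(*)$, $b_s$ crosses all of $q_1,\dots,A_s$ or $B_s$ crosses all of $p_1,\dots,a_s$. So $\lambda_2=-1$ or $\lambda_1=0$, and each implies the other.

\paragraph{Property (H3).}
Let $h_s$ be the selected hook after $h_t$. If $a_s$ crosses $B_t$, both claims about these two sides follow from (H2). Otherwise they are in the same block, so $s=t+1$. Reversing all sides changes neither levels nor ownership, so we may assume that the hook in question has sign $+$. We show that if a claim fails, some side of block $t$ other than $b_t$ and $B_t$ owns two empty cells. One of them is spare, which contradicts $(*)$.

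\emph{Case 1: $\eps_t=+$ and the tail $v$ of $B_t$ is right of $a_s$.} By (H2), the tail of $A_t$ is left of $a_s$, so $v\ne w_t$. By Observation~\ref{obs:ends}(i), $v$ is left of $b_t$ and $\beta(B_t)<\alpha(b_t)$. In particular, $a_s\ne b_t$. The crossings of $B_t$ with $a_t$ and $b_s$ show that $v$ is right of $a_t$ and left of $b_s$.

Let $q$ be the other side with tail $v$. By Observation~\ref{obs:level}, it misses a side $p\in\{a_t,b_t\}$ and one of $a_s,b_s$. By (H2), $q\ne B_s$, so $q$ is in block $t$. We can choose $p$ so that it is processed before $q$. This is clear for $t\ge1$. For $t=0$, a crossing of $q$ and $b_0$ would have odd level, and this level would be at most $0$ because $\beta(q)<\alpha(b_0)+\pi$. Lemma~\ref{lem:base} excludes this, so we can take $p=b_0$.

If $q$ misses $a_s$, then the later of $q$ and $a_s$ owns two of the empty cells $(p,q)$, $(a_s,q)$, $(a_s,B_t)$. If $q$ misses $b_s$, then $s=N$ by Lemma~\ref{lem:blocks}(b), and $q$ owns $(p,q)$ and $(p_1,q)$.

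\emph{Case 2: $\eps_s=+$ and the head $v$ of $a_s$ is right of $B_t$.} The head of $b_s$ is left of $B_t$, so $v\ne u_s$. By Observation~\ref{obs:ends}(ii), $v$ is left of $A_s$, and so $A_s\ne B_t$. Moreover, $v$ is right of $B_s$ and left of $A_t$. Hence the other side $p$ with head $v$ misses one of $A_s,B_s$ and a side $q\in\{A_t,B_t\}$. By (H2), $p\ne a_t$, so $p$ is in block $t$.

If $p$ misses $A_s$, then the later of $a_s$ and $A_s$ owns two of the empty cells $(p,A_s)$, $(a_s,A_s)$, $(a_s,B_t)$. If $p$ misses $B_s$, then $p\ne b_t$ and $s=N$, and $p$ owns $(p,q)$ and $(p,q_1)$.

This completes the proof of Proposition~\ref{prop:cycle}. \qed

\section{The Principal Structure Lemma about Clean Pairs}\label{sec:structure}

Fix a sequence of hooks as in Proposition~\ref{prop:cycle}. Two indices $t,s$ are \emph{distant} if $s-t\not\equiv0,\pm1\pmod k$. For distant indices with $t<s<t+k$, (H2) gives
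\begin{equation}\label{eq:order}
\alpha(a_t)<\beta(B_t)<\alpha(a_s)<\beta(B_s)<\alpha(a_t)+\pi .
\end{equation}
A distant pair is \emph{clean} if $a_t\cap a_s=\emptyset$ and $B_t\cap B_s=\emptyset$. We first determine the position of these four sides.

\begin{observation}\label{obs:right}
Let $t,s$ be distant and $\eps_t=+$. If $a_s$ is disjoint from $a_t$ and $\ell(a_s)$ meets $a_t$, then $a_s$ lies right of $a_t$. The same holds for $B_s$ and $B_t$.
\end{observation}

\begin{proof}
We may assume $t<s<t+k$. By (H2), Lemma~\ref{lem:axis}, and~\eqref{eq:order}, the line $\ell(a_s)$ crosses both the axis of $h_t$ and $\ell(a_t)$ from right to left. As $A_t$ is on the right of the axis and $a_t$ is on its left, the line meets $A_t$ before $a_t$. The segment $a_s$ contains the first of these two points but not the second, so it lies right of $a_t$. For $B_s$, use $b_t$ in place of $A_t$.
\end{proof}

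\begin{lemma}\label{lem:dart}
Let $t<s<t+k$ be a clean pair with $\eps_t=\eps_s=+$. Then $a_s$ lies right of $a_t$, and $B_t$ lies right of $B_s$.
\end{lemma}

\begin{proof}
Put $(g_1,g_2,g_3,g_4)=(a_t,B_t,a_s,B_s)$, and for all integers $i$ let $g_{i+4}$ be the reverse of $g_i$. Let $e_i$ be the unit direction vector of $g_i$. By~\eqref{eq:order}, both $e_{i+1}$ and $-e_{i-1}$ point to the left of $g_i$. Let $c_i=g_i\cap g_{i+1}$, and write $c_i-c_{i-1}=\mu_ie_i$. Then $\mu_{i+4}=-\mu_i$, and $\mu_i\ne0$ because the pair is clean.

We claim that for $i\in\{-1,0,1,2\}$,
\begin{equation}\label{eq:implication}
\mu_{i-1}\mu_{i+1}<0\quad\Longrightarrow\quad g_i\text{ lies right of }g_{i+2}\ \text{ and }\ \mu_{i-1}>0>\mu_{i+1}.
\end{equation}
Indeed, the points $c_{i+1}=c_i+\mu_{i+1}e_{i+1}$ and $c_{i+2}=c_{i-1}-\mu_{i-1}e_{i-1}$ of $g_{i+2}$ are then on opposite sides of $\ell(g_i)$. By Observation~\ref{obs:right}, $g_i$ lies right of $g_{i+2}$. In particular $c_i=c_{i+1}-\mu_{i+1}e_{i+1}$ does, and so $\mu_{i+1}<0$.

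Since $\mu_{-2}=-\mu_2$, the hypothesis of~\eqref{eq:implication} holds for $i=-1$ or $i=1$, and either way $\mu_2<0$. Using $i=0$ or $i=2$, we likewise get $\mu_3<0$. The quadrilateral $c_1c_2c_3c_4$ is closed, so
\[
\mu_1e_1+\mu_4e_4=|\mu_2|e_2+|\mu_3|e_3 .
\]
By~\eqref{eq:order}, this forces $\mu_1,\mu_4>0$. Thus~\eqref{eq:implication} applies to $i=-1$ and $i=2$, which gives the two claims.
\end{proof}

\begin{lemma}\label{lem:principal}
Let $t<t'\le s<s'<t+k$ and $\eps_t=\eps_s=\eps_{s'}=+$. Then $t,s$ and $t',s'$ are not both clean pairs.
\end{lemma}

\begin{proof}
Suppose that they are. For readability, write
\[
B=B_t,\qquad a=a_{t'},\qquad B'=B_s,\qquad a'=a_{s'}.
\]
By (H2) and Lemma~\ref{lem:axis}, $a$ crosses $B'$ with level $0$, and $a'$ crosses $B$ with level $-1$. By Lemma~\ref{lem:dart}, $B$ lies right of $B'$. By (H2) and (H3), the tail $y$ of $B$ is left of both $a$ and $a'$, and the head of $a'$ is left of $B'$. From~\eqref{eq:order} we have
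\[
\beta(B)<\beta(B')<\beta(B)+\pi\qquad\text{and}\qquad\alpha(a')<\alpha(a)+\pi .
\]

\paragraph{Case 1: $\eps_{t'}=+$.}
By Lemma~\ref{lem:dart}, the head $z$ of $a'$ is right of $a$. So the vector $z-y$ points to the right of $a$ and to the left of $B'$. We can walk from $y$ to $z$ forwards along $B$ and then along $a'$. Hence $z-y$ has an angle $\theta$ with $\beta(B)<\theta<\alpha(a')$, and therefore
\[
\beta(B')-\pi<\theta<\alpha(a)+\pi .
\]
As $z-y$ points to the left of $B'$, we must have $\theta>\beta(B')>\alpha(a)$. But then $z-y$ points to the left of $a$, a contradiction.

\paragraph{Case 2: $\eps_{t'}=-$.}
Now $\eps_{t'+k}=+$. Lemma~\ref{lem:dart} for the pair $s',t'+k$ shows that $a$ lies right of $a'$. Let $z$ be the tail of $a$. It is left of $B'$, because $a$ crosses $B'$ with level $0$. It is right of $B$, because the head of $a_{t'+k}$ is left of $B_{t+k}$ by (H2) and (H3). So $z-y$ points to the right of $B$ and $a'$, and to the left of $B'$.

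The side $a'$ contains a point of $B$, which is right of $B'$, while its head is left of $B'$. Both $\beta(B')$ and $\alpha(a')$ lie between $\beta(B)$ and $\beta(B)+\pi$, and hence
\[
\beta(B)<\beta(B')<\alpha(a')<\beta(B)+\pi .
\]
Thus the direction vector of $B'$ is a positive combination of those of $B$ and $a'$. A vector that points to the right of $B$ and $a'$ therefore points to the right of $B'$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

There is nothing to prove for $k\le3$. So let $k\ge5$, and take the hooks of Proposition~\ref{prop:cycle}.

\subsection{Counting the Self-Crossings}

Regard the indices modulo $k$ as the corners of a convex $k$-gon. The distant pairs are its diagonals.

We claim that two clean diagonals do not cross. Otherwise, let $t_1<t_2<t_3<t_4<t_1+k$ be their endpoints, and put $t_{i+4}=t_i+k$. All pairs $t_i,t_{i+2}$ are clean. The sequence of signs $\eps_{t_i}$ is negated by a shift of four places, so up to a shift its period is
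\[
{+}{+}{+}{+}{-}{-}{-}{-}\qquad\text{or}\qquad{+}{-}{+}{+}{-}{+}{-}{-}\,.
\]
In both patterns the first, third, and fourth signs are $+$. This contradicts Lemma~\ref{lem:principal}.

Hence at most $k-3$ diagonals are clean. For every other diagonal $t,s$, one of the pairs $a_t,a_s$ and $B_t,B_s$ meets. By (H1), these are pairs of non-consecutive sides, and different diagonals give different pairs. Therefore
\begin{equation}\label{eq:main}
x\ \ge\ \frac{k(k-3)}2-(k-3)=\binom{k-2}2 .
\end{equation}
Solving for $k$ gives $k\le(5+\sqrt{8x+1})/2$.

\subsection{Excluding Three Self-Crossings}

By~\eqref{eq:main}, it remains to exclude $k=5$ and $x=3$. We need one more fact:
\begin{equation}\label{eq:alternate}
\text{if $B_t$ and $A_{t+1}$ are the same segment, then $\eps_t\ne\eps_{t+1}$.}
\end{equation}
To see this, note that $B_t$ and $A_{t+1}$ both cross $a_t$ with level $0$, so they have the same tail $v$. If the signs are equal, we may assume that they are $+$. If $v=w_{t+1}$, then $v$ is the tail of $B_{t+1}$ and lies right of $a_{t+1}$. If not, it lies right of $a_{t+1}$ by Observation~\ref{obs:ends}(iii). Both cases contradict (H3).

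Now let $k=5$ and $x=3$, and denote the diagonal $i-1,i+1$ by $D_i$. The count above is tight. So the three self-crossings belong to three different diagonals, and the other two diagonals are clean and share a corner. We may assume that the three diagonals are $D_0,D_2,D_3$.

With $P$ and $Q$ exchanged, the count uses the pairs $A_t,A_s$ and $b_t,b_s$. It must find the same three self-crossings, again on three diagonals whose indices are not cyclically consecutive. By (H1), $a_t=b_{t'}$ implies $t'\equiv t-1$, and $B_t=A_{t'}$ implies $t'\equiv t+1$. So from the first count to the second, a self-crossing of $P$ moves from $D_i$ to $D_{i-1}$, and one of $Q$ moves to $D_{i+1}$.

If the indices $0,2,3$ do not all move in the same direction, they collide or become $\{1,2,3\}$ or $\{2,3,4\}$. Hence all three self-crossings belong to one polygon, and by symmetry we may assume that it is $Q$. Each of $1,2,3,4$ is an endpoint of $D_0$, $D_2$, or $D_3$, so $B_t=A_{t+1}$ for $t=1,2,3,4$.

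By~\eqref{eq:alternate}, the signs $\eps_1,\dots,\eps_5$ alternate, and so $\eps_{-2}=\eps_0=\eps_2$. After shifting all indices by $5$ if necessary, these three signs are $+$. The pairs $-2,0$ and $0,2$ are clean, which contradicts Lemma~\ref{lem:principal} with $t'=s=0$. This proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{Adding Sides}

Let $k=2r+1$. Call a side \emph{free} if it is not part of a self-crossing. It suffices to construct two $k$-gons with the required number of self-crossings such that $\GD$ is a perfect matching, and such that some free side of $P$ crosses some free side of $Q$. General position can then be achieved by a small perturbation.

Indeed, replace the free side of $P$ by a simple zigzag path of $m-k+1$ sides with the same endpoints. Draw it inside a thin rhombus around the old side, with vertices alternately close to the two endpoints. No self-crossing arises, and every new side misses exactly one side of $Q$. The free side of $Q$ still misses exactly one side of $P$, and we replace it in the same way. The result has $m+n-k$ disjoint pairs, and hence $(m-1)(n-1)+2r$ intersections.

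For $r=2$, take the pentagons
\begin{align*}
P&:\ (0,10),\ (-10,-5),\ (5,1),\ (-5,1),\ (10,-5),\\
Q&:\ (0,-2),\ (8,6),\ (-12,-3),\ (12,-3),\ (-8,6).
\end{align*}
Let side $i$ start at the $i$th listed vertex. A direct check shows that side $i$ of $P$ misses only side $i$ of $Q$. The self-crossings are $\{2,4\}$ in $P$ and $\{1,4\}$, $\{2,4\}$, $\{2,5\}$ in $Q$. Side $1$ of $P$ and side $3$ of $Q$ are free. This proves the statement about four self-crossings.

\subsection{The General Construction}

Choose distinct numbers $c_1,\dots,c_r\in[2,3]$ and distinct numbers $c'_1,\dots,c'_r\in[2,3]$ with
\[
c_1>\dots>c_r\qquad\text{and}\qquad c'_r>c'_1>\dots>c'_{r-1}.
\]
For a sufficiently small $\delta>0$, put $R_0=(1,1)$, $R_r=(-1,1)$, and
\[
R_i=(\delta^i,4)\quad(0<i<r),\qquad L_i=(-\delta^i,-c_i),\quad L'_i=(-\delta^i,-c'_i)\quad(1\le i\le r).
\]
Let $P=R_0L_1R_1\cdots L_rR_r$, and let $Q$ be the reflection of $R_0L'_1R_1\cdots L'_rR_r$ in the origin. In counterclockwise order around the origin, the $2k$ vertices are
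\[
R_0,\,-L'_1,\,R_1,\,\dots,\,-L'_r,\,R_r,\,-R_0,\,L_1,\,-R_1,\,\dots,\,L_r,\,-R_r .
\]
Call them $v_0,\dots,v_{2k-1}$, with indices modulo $2k$. The sides are $\sigma_t=v_tv_{t+k-1}$. They belong to $P$ for even $t$ and to $Q$ for odd $t$. Seen from the origin, $\sigma_t$ \emph{covers} the directions of the vertices $v_j$ with $t<j<t+k-1$. Such a vertex is \emph{short} for $\sigma_t$ if it is on the same side of $\ell(\sigma_t)$ as the origin.

The sides $\sigma_t$ and $\sigma_{t+k}$ lie in disjoint sectors, so they are disjoint. Any other two non-consecutive sides have the form $\sigma_t,\sigma_j$ with $t<j<t+k-1$. Comparing them at the two ends of their common sector shows that they cross unless exactly one of the following holds: $v_j$ is short for $\sigma_t$, or $v_{t+k-1}$ is short for $\sigma_j$.

We list the short vertices for the sides of $P$. The same list applies to $Q$ after reflection.
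\begin{enumerate}
\item The side $R_0R_r$ is at height $1$. It covers only vertices of height at least $2$, and none is short.
\item The side $R_iL_i$, $0<i<r$, meets the vertical axis at a height in $[\frac12,1]$ and has slope $\Theta(\delta^{-i})$. A covered vertex either has abscissa in $[0,\delta^{i+1}]$ and height at least $2$, or has abscissa at most $-\delta^{i-1}$. All these vertices are above the line, and none is short.
\item The side $R_rL_r$ covers $-R_0$, which is vertically below $R_r$, and the vertices $L_j,-R_j$ with $0<j<r$. At the abscissas of the latter, its line has height $-c_r+O(\delta)$. So the short vertices are the $L_j$ with $c_j<c_r$.
\item The side $L_iR_{i-1}$ covers $L_j$ for $j>i$ and $-R_j$ for $i\le j<r$. At their abscissas, its line has height $-c_i+O(\delta)$. One more covered vertex is vertically below $R_{i-1}$. All others have abscissa at least $\delta^{i-2}$ and are far below the line. So the short vertices are the $L_j$ with $j>i$ and $c_j<c_i$.
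\end{enumerate}
No vertex is short for a side of the other polygon. Hence $\GD$ is the perfect matching of the pairs $\sigma_t,\sigma_{t+k}$.

In each polygon, every pair $i<j$ in $\{1,\dots,r\}$ accounts for exactly one incidence between a side and a vertex that is short for it. Each such incidence concerns two pairs of sides, one for each side at the vertex. No pair of sides is concerned twice, since this would require both $c_j<c_i$ and $c_i<c_j$. So each polygon has
\[
\frac{k(k-3)}2-2\binom r2=r^2-1
\]
self-crossings.

Finally, each of the sides $\sigma_{k+1}=L_1R_0$ of $P$ and $\sigma_{2k-1}=(-R_r)(-L'_r)$ of $Q$ has $r-1$ short vertices. It is therefore disjoint from $2(r-1)=k-3$ sides of its own polygon, so it is free. The two indices do not differ by $k$, so these sides cross. This proves Theorem~\ref{thm:lower}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:f}]
We have $2r^2-2\le x<2(r+1)^2-2$. The lower bounds follow from Theorem~\ref{thm:lower}, applied with $(n-1)/2$ in place of $r$ if $n\le2r+1$.

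For the upper bounds, recall that $k$ is odd and that the number of intersections is $(m-1)(n-1)+k-1$. By~\eqref{eq:main}, $k\ge2r+5$ would require $x\ge(2r+3)(r+1)$, which is false, and $k\ge2r+3$ requires $x\ge2r^2+r$. Moreover, $k\ge5$ requires $x\ge4$, and $k\ge7$ requires $x\ge10$.
\end{proof}

\end{document}
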